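# The drift threshold for self-similar solutions of critical multi-species Keller–Segel systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karmakar and Wolansky asked whether the critical-mass Keller–Segel system for $n\ge2$ populations has a self-similar solution whenever the drifts $v_1,\dots,v_n$ are not all equal. We show that the answer is no, for every $n$, every interaction matrix and every critical mass vector. We then show that existence of minimizers of the free energy is governed by a convex body in the space of drifts: there are none in its interior, and they exist outside it. We give an explicit outer bound for this body and show that the bound is exact for a family of systems. For example, for two populations of equal mass with $a_{11}=a_{22}\le a_{12}$, a minimizer exists if and only if $|v_1-v_2|>2\sqrt2$.

## 1. Introduction

Let $n\ge2$ and $I=\{1,\dots,n\}$. Let $A=(a_{ij})$ be symmetric with $a_{ij}\ge0$, and let $\beta_i>0$ and $v_i\in\mathbb R^2$. Let $\mathcal P$ be the set of $\rho=(\rho_i)$ such that each $\rho_i\ge0$ has mass $\beta_i$, finite second moment and finite entropy on $\mathbb R^2$. Write $[f,g]=\iint f(x)\ln|x-y|\,g(y)\,dx\,dy$ and
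$$S(\rho)=\sum_i\int\rho_i\ln\rho_i,\qquad \mathcal E(\rho)=S(\rho)+\frac1{4\pi}\sum_{i,j}a_{ij}[\rho_i,\rho_j].$$
The free energy is
$$\mathcal F_v(\rho)=\mathcal E(\rho)+\frac12\sum_i\int|x-v_i|^2\rho_i .$$
Its Euler–Lagrange system is
$$\rho_i=\frac{\beta_i\,e^{\sum_ja_{ij}u_j-|x-v_i|^2/2}}{\int e^{\sum_ja_{ij}u_j-|z-v_i|^2/2}dz},\qquad u_i=-\frac1{2\pi}\ln|\cdot|*\rho_i. \tag{1.1}$$
It describes the self-similar solutions of the Keller–Segel system with drifts $-v_i/\sqrt{2t}$. A *solution* means a $\rho$ with $\int\rho_i\ln(2+|x|)<\infty$ that satisfies (1.1) almost everywhere.

For $\emptyset\ne J\subseteq I$ put $\Lambda_J=\sum_{i\in J}\beta_i(8\pi-\sum_{j\in J}a_{ij}\beta_j)$. The vector $\beta$ is *subcritical* if all $\Lambda_J>0$. It is *critical* if $\Lambda_I=0$ and $\Lambda_J>0$ for $J\ne I$.

### Previous results

Karmakar and Wolansky [KW1, Theorems 1.1 and 1.2] proved that a minimizer exists for every $v$ when $\beta$ is subcritical. For critical $\beta$ they proved the following.

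* $\mathcal F_v$ is bounded below.
* If $v_1=\dots=v_n$, there is no minimizer. If also $A$ is invertible and irreducible, there is no solution.
* If $n=2$ and $|v_1-v_2|$ exceeds an unspecified constant, there is a minimizer. They remark that this extends to $n>2$.

They state as open, for every $n\ge2$, whether a solution exists as soon as the $v_i$ are not all equal [KW1, Remark 1]. Their later papers [KW2, KW3] concern the evolution problem. To my knowledge the results above have not been improved.

### New results

From now on $\beta$ is critical. Put $B=\sum\beta_i$ and $p_i=\beta_i/B$. After a translation we may assume that
$$v\in V:=\Big\{v\in(\mathbb R^2)^n:\sum\beta_iv_i=0\Big\},\qquad \|v\|^2:=\sum\beta_i|v_i|^2 .$$
On $V$, the quantity $\|v\|^2$ is comparable to the variance used in [KW1].

**Theorem 1.** *There is $\varepsilon_0=\varepsilon_0(A,\beta)>0$ such that (1.1) has no solution when $\|v\|\le\varepsilon_0$.*

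To describe minimizers, set
$$M(\rho)=\sum_i\int|x|^2\rho_i,\qquad L_v(\rho)=\sum_i\int v_i\cdot x\,\rho_i,\qquad \mathcal E_*=\inf_{\mathcal P}\mathcal E .$$
The logarithmic Hardy–Littlewood–Sobolev (HLS) inequality for systems [CSW, SW] says that $\mathcal E_*>-\infty$. Define
$$\mathcal K=\{v\in V:\ L_v(\rho)^2\le 2M(\rho)\,(\mathcal E(\rho)-\mathcal E_*)\ \text{ for all }\rho\in\mathcal P\}.$$

Let $m_i=\frac1{2\pi}\sum_ja_{ij}\beta_j$, $m=\min m_i$ and $I_*=\{i:m_i=m\}$. Criticality gives $\sum p_im_i=4$ and $m>2$ (Lemma 5). We call the system *balanced* if $m=4$, that is, if all $m_i=4$. With $\nu=m/2-1\in(0,1]$, let
$$\ell_\nu(t)=\sum_{k\ge0}\frac{(-\nu)(1-\nu)\cdots(k-1-\nu)}{(k!)^2}\,t^k=1-\nu t-\frac{\nu(1-\nu)}4t^2-\cdots$$
be the Laguerre function. It is strictly decreasing on $[0,\infty)$ and has a single zero $t_\nu\le1/\nu$ there.

If $m<4$, let $Q^+(v)$ and $Q^-(v)$ be the maximum and minimum of $\ell_\nu(|v_i|^2/2)$ over $i\in I_*$. If $m=4$, let $Q^\pm(v)=1-\frac12\sum p_i|v_i|^2$.

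**Theorem 2.**

*(a) $\mathcal K$ is a compact, convex, $O(2)$-invariant neighbourhood of $0$ in $V$.*

*(b) $\mathcal F_v$ has a minimizer if $v\notin\mathcal K$, and has none if $v\in\operatorname{int}\mathcal K$.*

*(c) If $Q^+(v)<0$, then $v\notin\mathcal K$.*

*(d) If $v\in\partial\mathcal K$ and $Q^-(v)>0$, then $\mathcal F_v$ has a minimizer. Moreover, there are $t_k\uparrow1$ such that (1.1) has a solution with drift $t_kv$, although $\mathcal F_{t_kv}$ has no minimizer.*

In the balanced case $\Pi_{ij}=a_{ij}\beta_j/8\pi$ is an irreducible stochastic matrix, reversible with respect to $p$. Let $\lambda_2<1$ be its second largest eigenvalue, and let $\gamma=\min(1,1-\lambda_2)$. By Sylvester's law of inertia, $\gamma=1$ exactly when $A$ has only one positive eigenvalue.

**Theorem 3.** *Let the system be balanced. There is no minimizer if $\max_i|v_i|^2\le2\gamma$, and there is one if $\sum p_i|v_i|^2>2$.*

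*In particular, if $A$ has only one positive eigenvalue and $|v_1|=\dots=|v_n|=R$, then a minimizer exists if and only if $R>\sqrt2$.*

**Corollary 4.** *Let $n=2$, with the species labelled so that $m_1\le m_2$. There is $\kappa>0$ such that a minimizer exists for $|v_1-v_2|>\kappa$ and none exists for $|v_1-v_2|<\kappa$. It satisfies*
$$\kappa\le\kappa_*:=\begin{cases}\sqrt{2t_\nu}/p_2,& m_1<m_2,\\ \sqrt{2/(p_1p_2)},&m_1=m_2.\end{cases}$$
*If $\kappa<\kappa_*$, a minimizer also exists for $|v_1-v_2|=\kappa$. When $\beta_1=\beta_2$ and $a_{11}=a_{22}$, both possibilities occur:*

*(i) If $a_{12}\ge a_{11}$, then $\kappa=\kappa_*=2\sqrt2$, and there is no minimizer at the threshold.*

*(ii) As $a_{12}/a_{11}\to0$, we have $\kappa\to0$.*

The constant $\varepsilon_0$ is not explicit. Outside the range of Theorem 3, we do not decide attainment at points of $\partial\mathcal K$ where $Q^-\le0\le Q^+$.

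### Method

Theorems 1 and 2 follow from computing the leading term of the virial identity along a concentrating sequence. Lin and Zhang [LZ2] obtained expansions of this kind on compact surfaces for invertible $A$. Our proof works in the plane for all $A$, and needs a refined estimate only for the odd part of the solution. Obtaining minimizers by excluding blow-up of subcritical ones follows the scheme of [DJLW]. The sharp constant in Theorem 3 comes from the Gui–Moradifam inequality [GM] and a Gaussian estimate (Lemma 12).

## 2. Preliminaries

**Lemma 5.** *The matrix $A$ is irreducible, and $m_i>2$ for all $i$. Let $\Lambda(\sigma)=8\pi\sum\sigma_i-\sum a_{ij}\sigma_i\sigma_j$. If $0\le\sigma_i\le\beta_i$ for all $i$ and $\Lambda(\sigma)=0$, then $\sigma=0$ or $\sigma=\beta$.*

*Proof.* A decoupled proper subset $J$ would give $\Lambda_I=\Lambda_J+\Lambda_{I\setminus J}>0$. Next, $0<\Lambda_{I\setminus\{i\}}=\beta_i(4\pi m_i-8\pi-a_{ii}\beta_i)$, so $m_i>2$.

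For the last claim, form a random set $J$ by including each $i$ independently with probability $\sigma_i/\beta_i$. Since $\Lambda$ is concave in each variable separately, $\Lambda(\sigma)\ge\mathbb E\Lambda_J$, where $\Lambda_\emptyset=0$. If $\sigma\ne0,\beta$, then $J$ is proper and nonempty with positive probability, so $\Lambda(\sigma)>0$. ∎

For $0<\theta\le1$, a *$(\theta,v)$-solution* is a solution of (1.1) with $A$ replaced by $\theta A$. The corresponding functional is
$$\mathcal G^\theta_v=\theta\mathcal E+(1-\theta)S+\tfrac12M-L_v .$$
We write $\mathcal G_v=\mathcal G_v^1=\mathcal F_v-\frac12\|v\|^2$.

**Lemma 6.** *Every $(\theta,v)$-solution is smooth, positive and bounded by a Gaussian. It satisfies*
$$\sum_i\int(x-a)\cdot(x-v_i)\rho_i=2B(1-\theta)\quad\text{for all }a\in\mathbb R^2. \tag{2.1}$$
*Consequently,*
$$\sum_i\int x\rho_i=0,\qquad M=L_v+2B(1-\theta),\qquad M\le\|v\|^2+4B(1-\theta). \tag{2.2}$$

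*Proof.* Choose $r\le1$ so that each $\sum_ja_{ij}\rho_j$ has mass at most $\pi$ in every disc of radius $2r$. On the concentric disc of radius $r$, the mass outside the larger disc contributes at most a constant to $\sum_ja_{ij}u_j$. Apply Jensen's inequality to the mass inside, as in [BM]. This shows that $e^{\theta\sum_ja_{ij}u_j}$ is bounded in $L^2$ on discs of radius $r$, uniformly in the centre. The same then holds for $\rho_i$, so $u_i$ is continuous and bounded above. The Gaussian bound follows, and smoothness follows from elliptic regularity.

Test $\nabla\rho_i=\rho_i(\theta\sum_ja_{ij}\nabla u_j-x+v_i)$ against a vector field $X\in C_c^1$ and symmetrize:
$$\sum_i\int\rho_i\operatorname{div}X=\frac\theta{4\pi}\sum_{i,j}a_{ij}\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\rho_i(x)\rho_j(y)+\sum_i\int X\cdot(x-v_i)\rho_i. \tag{2.3}$$
Take $X=(x-a)\zeta(x/R)$ with a cutoff $\zeta$, and let $R\to\infty$. These fields are uniformly Lipschitz and $\sum a_{ij}\beta_i\beta_j=8\pi B$, so we obtain (2.1). Varying $a$ gives the first identity in (2.2), and $a=0$ gives the second. The inequality follows from $L_v\le\frac12M+\frac12\|v\|^2$. ∎

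**Lemma 7.** *We have $\mathcal G^\theta_v\ge\frac18M-\|v\|^2-C$, with $C$ independent of $\theta$ and $v$. For $\theta<1$, $\mathcal G_v^\theta$ has a minimizer. For $\theta\le1$, every minimizer is a $(\theta,v)$-solution.*

*Proof.* The lower bound follows from $\mathcal E\ge\mathcal E_*$, $S\ge-\frac18M-C$ and $L_v\le\frac14M+\|v\|^2$.

For $\theta<1$ the vector $\beta$ is subcritical for $\theta A$, so existence is [KW1, Theorem 1.1(b)]. It follows from the direct method. Along a minimizing sequence $S$ and $M$ are bounded, so a subsequence converges weakly in $L^1$. Under these bounds $S$ and $M$ are lower semicontinuous, while $L_v$ and $[\rho_i,\rho_j]$ are continuous.

Let $\rho$ be a minimizer, and let $\tilde\rho$ be the right side of (1.1) for $\theta A$. The Jensen estimate above shows that $\tilde\rho\in\mathcal P$. Convexity of the entropy gives
$$\mathcal G_v^\theta((1-t)\rho+t\tilde\rho)\le\mathcal G_v^\theta(\rho)-t\sum_i\int\rho_i\ln(\rho_i/\tilde\rho_i)+O(t^2).$$
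Hence $\rho=\tilde\rho$. ∎

**Lemma 8.** *Let $\rho^k$ be uniformly bounded $(\theta_k,v^k)$-solutions with $\theta_k\to1$ and $v^k\to v$. Then a subsequence converges to a $(1,v)$-solution $\rho$, and $S$, $\mathcal E$, $M$ and the first moments converge. If each $\rho^k$ minimizes $\mathcal G^{\theta_k}_{v^k}$, then $\rho$ minimizes $\mathcal G_v$.*

*Proof.* The uniform bound and (2.2) give $-C\ln(2+|x|)\le u^k_j\le C$ and $|\nabla u_j^k|\le C$. Hence $\rho^k_i\le Ce^{-|x|^2/4}$, and the $\rho_i^k$ are equicontinuous. Apply Arzelà–Ascoli and dominated convergence. For the last claim, pass to the limit in $\mathcal G^{\theta_k}_{v^k}(\rho^k)\le\mathcal G^{\theta_k}_{v^k}(\rho')$ with $\rho'\in\mathcal P$ fixed. ∎

A *bubble* is a smooth positive $U=(U_i)$ with
$$-\Delta\ln U_i=\sum_ja_{ij}U_j,\qquad\int U_i=\beta_i,\qquad \lim_{|y|\to\infty}|y|^{m_i}U_i(y)=c_i\in(0,\infty).$$
For a symmetric, nonnegative, irreducible $A$, all components of a finite-mass entire solution of this system are radial about one common point [CSW]. See [LZ1, §2, Theorem C and the paragraph before it], where $A$ need not be invertible. The equation then shows that each $U_i$ is strictly decreasing in the radius.

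We will use the kernel $N(y,z)=\frac1{4\pi}\ln\frac{|y+z|}{|y-z|}$. For $|y|=1$ it is $O(|z|)$ near $0$ and $O(1/|z|)$ at infinity. By scaling,
$$\int|N(y,z)|\,|z|^{-2-a}dz=C_a|y|^{-a}\qquad(0\le a<1,\ y\neq0). \tag{2.4}$$

**Lemma 9.** *Let $U$ be a bubble centred at $0$.*

*(a) If $\psi$ is bounded, continuous and odd, and $\psi_i=\sum_ja_{ij}\int N(\cdot,z)U_j\psi_j\,dz$ for all $i$, then there is one $\xi\in\mathbb R^2$ with $\psi_i=\xi\cdot\nabla\ln U_i$ for all $i$.*

*(b) In the balanced case, $c_i/\beta_i$ does not depend on $i$.*

For invertible $A$, part (a) is contained in [LZ2, Theorem 2.1].

*Proof.* (a) Let $f=(f_i(r))$ be a sine or cosine coefficient of $\psi$ of odd order $l$. Expanding the logarithm in a Fourier series gives $f=T_lf$, where
$$(T_lf)_i(r)=\frac1{2l}\sum_ja_{ij}\int_0^\infty\Big(\frac{\min(r,s)}{\max(r,s)}\Big)^lU_j(s)f_j(s)\,s\,ds .$$
Put $Z_i=-(\ln U_i)'=r^{-1}\sum_ja_{ij}\int_0^rU_js\,ds>0$. Since $U_jZ_j=-U_j'$, integration by parts gives $T_1Z=Z$. The operator $T_1$ is symmetric for the pairing $\sum_i\int f_ig_iU_i\,r\,dr$.

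Now pair the inequality $|f|\le l^{-1}T_1|f|$ with $Z$. For $l>1$ this gives $f=0$. For $l=1$ it gives $|f|=T_1|f|$. By irreducibility, $|f|$ then either vanishes identically or is positive on $(0,\infty)$ in every component. Apply this to $f-tZ$, with $t$ chosen so that $f_1(1)=tZ_1(1)$. We get $f=tZ$, which proves (a).

(b) Fix $a\in\mathbb R^2$. Since all $m_i=4$, the Kelvin transform $|y|^{-4}U_i(a+y/|y|^2)$ has a removable singularity at $0$ and is again a bubble. So it is radial about some point $y_0$. For $R=U_i/U_j$, the function
$$R(a+y/|y|^2)=R(a)+\nabla R(a)\cdot y/|y|^2+O(|y|^{-2})\qquad(|y|\to\infty)$$
is therefore radial about $y_0$. This forces $\nabla R(a)=0$. As $a$ is arbitrary, $R\equiv\beta_i/\beta_j$. ∎

## 3. Concentrating solutions

**Proposition 10.** *Let $\rho^k$ be $(\theta_k,v^k)$-solutions with $\theta_k\to1$, $v^k\to v$ in $V$, and $\max_i\|\rho^k_i\|_\infty\to\infty$. Then, along a subsequence, $\int x\rho_i^k\to0$ for every $i$. Moreover $Q^+(v)\ge0$, and if all $\theta_k=1$, then $Q^-(v)\le0$.*

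*Proof.* We pass to subsequences freely, and constants do not depend on $k$. Write $\langle y\rangle=1+|y|$. Choose $i_0$, $x_k$ and $\epsilon=\epsilon_k\to0$ with $\rho_{i_0}^k(x_k)=\max_i\|\rho_i^k\|_\infty=\epsilon^{-2}$. Set
$$U_i^k(y)=\epsilon^2\rho_i^k(x_k+\epsilon y)\le1.$$

**Step 1: one profile carries all the mass.** The function $-\ln U^k_{i_0}$ is nonnegative, vanishes at $0$ and has bounded Laplacian. By Harnack's inequality, $U_{i_0}^k\ge c>0$ on the unit disc. Since $M(\rho^k)$ is bounded by (2.2), the points $x_k$ are bounded.

Put
$$w_i^k=v_i^k-x_k,\qquad h_i^k(x)=e^{w_i^k\cdot x-|x|^2/2},\qquad F_i^k=\frac{\theta_k}{2\pi}\sum_ja_{ij}U_j^k.$$
Then $\int F_i^k=\theta_km_i$, and the equation becomes
$$U_i^k(y)=W_i^k(y)\,h_i^k(\epsilon y),\qquad \ln W_i^k(y)=\ln U_i^k(0)-\int\ln\frac{|y-z|}{|z|}F_i^k(z)\,dz. \tag{3.1}$$
The $F_i^k$ are bounded in $L^1\cap L^\infty$, so $|\nabla\ln W_i^k|\le C$. Thus $U_i^k\to U_i$ locally uniformly, where each $U_i$ is positive or identically zero, and
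$$\nabla U_i=-\frac{U_i}{2\pi}\sum_ja_{ij}\int\frac{y-z}{|y-z|^2}U_j(z)\,dz .$$
So $U$ satisfies (2.3) with $\theta=1$ and without the last term. The same cutoff argument gives $\Lambda(\sigma)=0$ for $\sigma_i=\int U_i\le\beta_i$. Since $\sigma_{i_0}>0$, Lemma 5 gives $\sigma=\beta$. Hence $U_i^k\to U_i$ in $L^1$.

Every $\rho_i^k$ therefore concentrates at $x_\infty=\lim x_k$. The second moments are bounded, so $\int x\rho_i^k\to\beta_ix_\infty$. By (2.2), $x_\infty=0$. This proves the first claim and shows that $w_i^k\to v_i$.

**Step 2: the tails.** Fix $\alpha\in(0,1)$ with $2+2\alpha<m$. Given $\eta>0$, choose $R\ge1$ so that for large $k$ the mass of $F_i^k$ is at least $m_i-\eta$ in $\{|z|\le R\}$ and at most $\eta$ outside. For $|y|\ge2R$ we have
$$\ln\frac{|y-z|}{|z|}\ge\begin{cases}\ln(|y|/2R),&|z|\le R,\\ -\ln\langle y\rangle-\ln^+(1/|y-z|),&|z|>R.\end{cases}$$
So $W_i^k\le C\langle y\rangle^{-m_i+2\eta}$. Taking $\eta$ small, we see that $W_i^k$, $U_i^k$ and $F_i^k$ are at most $C\langle y\rangle^{-2-2\alpha}$.

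The integral $\int\big|\ln\frac{|y-z|}{|y|}\big|\langle z\rangle^{-2-2\alpha}dz$ tends to $0$ as $|y|\to\infty$. Hence (3.1) gives
$$W_i^k(y)=c_i^k|y|^{-\theta_km_i}(1+o(1))\quad\text{as }|y|\to\infty,\ \text{uniformly in }k,$$
where $c_i^k=U_i^k(0)\exp\int F_i^k\ln|z|\,dz\to c_i>0$. Thus $U$ is a bubble with constants $c_i$. It is centred at $0$, because $U_{i_0}$ is maximal there.

Put $q_i^k(x)=(|x|^2-w_i^k\cdot x)h_i^k(x)=-x\cdot\nabla h^k_i(x)$. Identity (2.1) with $a=x_k$ reads
$$2B(1-\theta_k)=\sum_i\int q_i^k(\epsilon y)W_i^k(y)\,dy. \tag{3.2}$$
Since $|q_i^k(x)|\le C|x|^\alpha$, we get $1-\theta_k=O(\epsilon^\alpha)$, and so $\epsilon^{1-\theta_k}\to1$. Using also $\langle y\rangle\le\epsilon^{-1}\langle\epsilon y\rangle$, we obtain
$$W_i^k(y)\le C\langle y\rangle^{-m_i}\langle\epsilon y\rangle,\qquad U_i^k(y)\le C\langle y\rangle^{-m_i}e^{-\epsilon^2|y|^2/4}, \tag{3.3}$$
$$|y|^{m_i}W_i^k(y)\to c_i\quad\text{as }k\to\infty\text{ and }|y|\to\infty\text{ with }|y|\le\epsilon^{-2}. \tag{3.4}$$

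**Step 3: the odd part is small.** Let $\phi_i^k(y)=\ln W_i^k(y)-\ln W_i^k(-y)$, which is bounded by Step 2. With $d=\min(1,m-2)$, we claim that
$$s_k:=\max_i\|\phi_i^k\|_\infty\le C\epsilon^d. \tag{3.5}$$
By (3.1) and the mean value theorem,
$$\phi_i^k(y)=\theta_k\sum_ja_{ij}\int N(y,z)\big(U_j^k(z)-U_j^k(-z)\big)dz=\theta_k\sum_ja_{ij}\int N(y,z)\,\Theta_j^k\,\big(\phi_j^k+2\epsilon w_j^k\cdot z\big)dz,$$
where $\Theta_j^k(z)$ lies between $U_j^k(z)$ and $U_j^k(-z)$. Since $U$ is even, $\Theta_j^k\to U_j$ pointwise. By (3.3),
$$\Theta_j^k(z)\,\epsilon|z|\le C(\epsilon|z|)^d\langle z\rangle^{-m}\le C\epsilon^d\langle z\rangle^{-2}.$$
By (2.4), the term containing $w_j^k$ therefore contributes $O(\epsilon^d)$, uniformly in $y$.

Suppose that $s_k/\epsilon^d\to\infty$, and let $\psi^k=\phi^k/s_k$. Both $\psi^k$ and $\Delta\psi^k$ are bounded, so $\psi^k\to\psi$ in $C^1_{loc}$. By (2.4), $|\psi^k(y)|\le C|y|^{-\alpha}+C\epsilon^d/s_k$. So the convergence is uniform on $\mathbb R^2$, and $\psi\ne0$. By dominated convergence $\psi$ satisfies the equation in Lemma 9(a). Hence $\psi_i=\xi\cdot\nabla\ln U_i$ for some $\xi\ne0$.

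On the other hand, $\nabla U_{i_0}^k(0)=0$ gives $\nabla\phi_{i_0}^k(0)=-2\epsilon w_{i_0}^k$, so $\nabla\psi_{i_0}(0)=0$. The Hessian of $\ln U_{i_0}$ at $0$ is $-\frac12\sum_ja_{i_0j}U_j(0)\ne0$ times the identity. Therefore $\xi=0$, a contradiction. This proves (3.5).

**Step 4: the leading term of (3.2).** Let $\mu=\epsilon^{m-2}$ if $m<4$, and $\mu=\epsilon^2\ln(1/\epsilon)$ if $m=4$. Split $q_i^k=q^e+q^o$ into its even and odd parts. Then
$$\langle x\rangle|q^o|\le C|x|e^{-|x|^2/4},\qquad\langle x\rangle|q^e|\le C|x|^2e^{-|x|^2/4},\qquad q^e=|x|^2-(w_i^k\cdot x)^2+O(|x|^4).$$
Only the odd part of $W_i^k$ pairs with $q^o$. By (3.3) and (3.5),
$$\Big|\int q^o(\epsilon y)W_i^k\,dy\Big|\le C\epsilon^{1+d}\int\langle y\rangle^{1-m}e^{-\epsilon^2|y|^2/4}dy .$$
This is $O(\epsilon^{2m-4})$ if $m<3$, $O(\epsilon^2\ln(1/\epsilon))$ if $m=3$, and $O(\epsilon^2)$ if $m>3$. In each case it is $o(\mu)$. It remains to treat $q^e$.

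*Case $m=4$.* For fixed $R$, the regions $|y|\le R$ and $|y|\ge1/\epsilon$ contribute $O(\epsilon^2)$. So does the quartic remainder on $R\le|y|\le1/\epsilon$. Using (3.4) on this annulus and then letting $R\to\infty$, we find
$$\mu^{-1}\int q^e(\epsilon y)W_i^k\,dy\to2\pi c_i\big(1-\tfrac12|v_i|^2\big)=2\pi c_i\,\ell_1(|v_i|^2/2).$$

*Case $m<4$.* An index $i\notin I_*$ contributes $O(\epsilon^{m'-2})=o(\mu)$, for any $m'$ with $m<m'<\min(m_i,4)$. Now let $i\in I_*$, and let $\bar h(r)$ be the mean of $e^{v_i\cdot x-|x|^2/2}$ over $|x|=r$. Substitute $x=\epsilon y$ and use (3.3), (3.4) and dominated convergence:
$$\mu^{-1}\int q^e(\epsilon y)W_i^k\,dy\to-2\pi c_i\int_0^\infty\bar h'\,r^{2-m}dr=2\pi(m-2)c_i\int_0^\infty(1-\bar h)\,r^{1-m}dr .$$
With $s=r^2/2$ and $t=|v_i|^2/2$, we have $\bar h=e^{-s}\sum_{j\ge0}(ts)^j/(j!)^2$. The last integral therefore equals
$$2^{-m/2}\Big(-\Gamma(-\nu)-\sum_{j\ge1}\frac{\Gamma(j-\nu)}{(j!)^2}t^j\Big)=2^{-m/2}\,|\Gamma(-\nu)|\,\ell_\nu(t).$$

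In both cases we have shown that, for some $C_*>0$,
$$0\le\frac{1-\theta_k}{\mu}\longrightarrow C_*\sum_{i\in I_*}c_i\,\ell_\nu(|v_i|^2/2).$$
The sum is thus nonnegative, and it vanishes if all $\theta_k=1$. This gives the claims about $Q^\pm$, using Lemma 9(b) when $m=4$. ∎

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Suppose there are solutions $\rho^k$ with drifts $v^k\to0$. By (2.2), $M(\rho^k)\to0$, so $\max_i\|\rho_i^k\|_\infty\to\infty$. Proposition 10 gives $Q^-(0)\le0$. But $Q^-(0)=1$. ∎

**Proof of Theorem 2.** Let $e(v)=\inf\mathcal G_v$. Since $\Lambda_I=0$, the functional $\mathcal E$ is invariant under $\rho\mapsto\lambda^{-2}\rho(\cdot/\lambda)$ for $\lambda\in\mathbb R\setminus\{0\}$. This map changes $\mathcal G_v$ into $\mathcal E+\frac{\lambda^2}2M-\lambda L_v$. Optimizing in $\lambda$ gives
$$e(v)=\inf_{\mathcal P}\Big(\mathcal E-\frac{L_v^2}{2M}\Big)\le\mathcal E_*,\qquad\mathcal K=\{v:e(v)=\mathcal E_*\}. \tag{4.1}$$

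*(b)* Take $\theta_k\uparrow1$ and minimizers $\rho^k$ of $\mathcal G_v^{\theta_k}$. Comparison with a fixed competitor gives $\limsup\mathcal G_v^{\theta_k}(\rho^k)\le e(v)$. Suppose the $\rho^k$ are unbounded. Then $L_v(\rho^k)\to0$ along a subsequence, by Proposition 10. Also $S(\rho^k)\ge-C$, because $M(\rho^k)$ is bounded. Along this subsequence,
$$\liminf\mathcal G_v^{\theta_k}(\rho^k)\ge\mathcal E_*, \tag{4.2}$$
and hence $v\in\mathcal K$. So if $v\notin\mathcal K$, the $\rho^k$ are bounded, and Lemma 8 gives a minimizer.

Conversely, suppose $v\in\mathcal K$ and $\rho$ is a minimizer. By (2.2), $L_v(\rho)=M(\rho)>0$. For every $t>1$,
$$e(tv)\le\mathcal G_{tv}(\rho)=\mathcal E_*-(t-1)M(\rho)<\mathcal E_* .$$
So $v\notin\operatorname{int}\mathcal K$.

*(a)* The set $\mathcal K$ is an intersection of closed slabs, so it is closed and convex. It is clearly $O(2)$-invariant. By Theorem 1 and (b), it contains $\{\|v\|\le\varepsilon_0\}$. To see that it is bounded, let $\rho_i$ be $\beta_i$ times the standard Gaussian centred at $v_i/\|v\|$. Then $L_v(\rho)=\|v\|$, while $\mathcal E(\rho)$ and $M(\rho)$ are bounded independently of $v$.

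*(c)* If $Q^+(v)<0$, Proposition 10 shows that the sequence $\rho^k$ in (b) is bounded, so a minimizer exists. The same holds for $tv$ with $t<1$ close to $1$. If $v$ belonged to $\mathcal K$, then $tv$ would be an interior point by (a), contradicting (b).

*(d)* Since $Q^-(v)>0$, Proposition 10 and Lemma 8 give the following compactness property:

(∗) every sequence of $(1,v^k)$-solutions with $v^k\to v$ has a subsequence that converges as in Lemma 8.

For $t>1$ we have $tv\notin\mathcal K$, so $\mathcal G_{tv}$ has a minimizer. Letting $t\downarrow1$ gives a minimizer of $\mathcal G_v$.

By (∗), $L_v$ attains a least value $L_0$ on the set of minimizers of $\mathcal G_v$, and $L_0>0$ by (2.2). Let $P(L)=L^2-\frac32L_0L$. Then $P(0)=0$, $P(L_0)<0$, and $P'>0$ on $[L_0,\infty)$.

For $0<s\le1$ and $\theta<1$, consider $\mathcal G_v^\theta+sP(L_v)$. The added term is quadratic in $\rho$ and bounded below, so the proof of Lemma 7 applies. It gives a minimizer, with $M$ bounded uniformly in $s$ and $\theta$. This minimizer is a $(\theta,tv)$-solution with $t=1-sP'(L_v)$.

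Fix $s$ and let $\theta\uparrow1$. The minimum value is at most $\mathcal E_*+sP(L_0)+o(1)$. Blow-up would give $L_v\to0$ and (4.2), which is incompatible with this bound. By Lemma 8 we obtain a $(1,t_sv)$-solution $\rho^s$ with
$$t_s=1-sP'(L_v(\rho^s)),\qquad\mathcal G_v(\rho^s)\le\mathcal E_*+O(s).$$
As $s\to0$ we have $t_s\to1$. By (∗), a subsequence of $\rho^s$ converges to a minimizer of $\mathcal G_v$. Along it, $P'(L_v(\rho^s))>0$ eventually. Thus $t_s<1$ and $t_sv\in\operatorname{int}\mathcal K$. ∎

## 5. The sharp constant

For probability densities on $\mathbb R^2$, write
$$H(f|g)=\int f\ln\frac fg,\qquad D(f,g)=-[f-g,f-g],\qquad\delta(f)=\int f\ln f+2[f,f]+1+\ln\pi .$$
The quantity $D$ is a squared Hilbert distance. The sharp logarithmic HLS inequality [CL, Be] says that $\delta\ge0$, with equality for
$$g_{b,s}(x)=\frac{s^2}{\pi(s^2+|x-b|^2)^2}\qquad(b\in\mathbb R^2,\ s>0).$$

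We use the following theorem of Gui and Moradifam [GM], written in stereographic coordinates with $g=g_{0,1}$. *If $u\in H^1(S^2)$ and $\int e^ug\,\frac{(2x,\,1-|x|^2)}{1+|x|^2}\,dx=0$, then*
$$\ln\int e^ug\le\int ug+\frac1{32\pi}\int|\nabla u|^2. \tag{5.1}$$

Carlen [Ca] combined (5.1) with duality to prove $L^1$ stability for the logarithmic HLS inequality; see also [X] for related constrained inequalities. We need a version in relative entropy.

**Lemma 11.** *Let $f$ be a smooth probability density bounded by a Gaussian. Then $\delta(f)\ge\frac12H(f|g_{b,s})$ for some $b$ and $s$.*

*Proof.* Let $\Phi=-8\ln|\cdot|*f$, so that $e^\Phi$ is comparable to $\langle x\rangle^{-8}$. The function
$$(b,s)\mapsto\int e^\Phi\,\big(s+|x-b|^2/s\big)^2dx$$
is finite and tends to infinity as $(b,s)$ leaves compact subsets of $\mathbb R^2\times(0,\infty)$. So it has a minimum. The claim is invariant under translations and dilations, so we may assume that the minimum is at $(0,1)$.

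Put $g=g_{0,1}$ and $u=-8\ln|\cdot|*(f-g)$. Then $u$ is bounded and $\nabla u=O(|x|^{-2})$, so $u\in H^1(S^2)$. Since $\ln|\cdot|*g=\frac12\ln(1+|x|^2)$, the function $e^ug$ is a constant multiple of $e^\Phi(1+|x|^2)^2$. The first-order conditions at the minimum are therefore exactly the constraints in (5.1).

We have $\int u(f-g)=8D(f,g)$ and $-\Delta u=16\pi(f-g)$. Hence $\int|\nabla u|^2=128\pi D(f,g)$. The Gibbs variational principle and (5.1) give
$$H(f|g)\ge\int uf-\ln\int e^ug\ge8D(f,g)-4D(f,g)=4D(f,g).$$
Finally, $4[f,g]=-\int f\ln(\pi g)$ and $2[g,g]=1$. Therefore $\delta(f)=H(f|g)-2D(f,g)\ge\frac12H(f|g)$. ∎

**Lemma 12.** *Suppose $\sum p_iv_i=0$ and $|v_i|\le\sqrt2$ for all $i$. For $c\in\mathbb R^2$, put*
$$K_c(x)=e^{-|x|^2/2}\sum_ip_ie^{v_i\cdot(x-c)}.$$
*For every $b$ there is a $c$ such that $\int K_c^2\,g_{b,s}<1$ for all $s>0$.*

*Proof.* The density $g_{b,s}$ is a mixture of Gaussians:
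$$g_{b,s}(x)=\int_0^\infty\frac\lambda\pi e^{-\lambda|x-b|^2}\,s^2e^{-s^2\lambda}\,d\lambda .$$
So it suffices to find $c$ such that $J:=\int K_c^2\,\frac\lambda\pi e^{-\lambda|x-b|^2}dx<1$ for all $\lambda>0$.

Put $\tau=\lambda/(1+\lambda)$, $\sigma=1-\tau$, $\omega_i=v_i/\sqrt2$ and $\eta=\sqrt2(\tau b-c)$. Gaussian integration gives
$$J=\tau e^{-\tau|b|^2}\sum_{i,j}p_ip_j\exp\Big(\frac\sigma2|\omega_i+\omega_j|^2+\eta\cdot\omega_i+\eta\cdot\omega_j\Big).$$
We have $\frac12|\omega_i+\omega_j|^2\le1+\omega_i\cdot\omega_j$. By convexity, $e^{az}\le\cosh a+z\sinh a$ for $|z|\le1$. Apply this to each of $e^{\sigma\omega_i\cdot\omega_j}$, $e^{\eta\cdot\omega_i}$ and $e^{\eta\cdot\omega_j}$, and write $\eta=|\eta|\hat\eta$ with $|\hat\eta|=1$. Since $\sum p_i\omega_i=0$, the double sum is at most
$$e^\sigma\Big(\cosh\sigma\cosh^2|\eta|+\sinh\sigma\sinh^2|\eta|\,\Big|\sum_ip_i(\omega_i\cdot\hat\eta)\omega_i\Big|^2\Big)\le\tfrac12\big(1+e^{2\sigma}\cosh2|\eta|\big).$$

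Let $r=\sqrt2|b|$ and $t=\min(r,2)$. Choose $c=tb/(2r)$, or $c=0$ if $b=0$. Then $2J\le\Psi$, where
$$\Psi=\tau e^{-\tau r^2/2}\big(1+e^{2\sigma}\cosh(2\tau r-t)\big)=\tau e^{-\tau r^2/2}+\tfrac\tau2e^{2+t-\tau(r+2)^2/2}+\tfrac\tau2e^{2-t-\tau(r-2)^2/2}.$$
We show that $\Psi<2$ for all $0<\tau<1$.

*Case $r\le2$ and $\tau\ge\frac14$.* Here $(2\tau-1)^2\le\tau$, so $\cosh((2\tau-1)r)\le e^{\tau r^2/2}$. Since $e^{2\sigma}<\frac{1+\sigma}{1-\sigma}$ for $0<\sigma<1$, we get $\Psi\le(1-\sigma)(1+e^{2\sigma})<2$.

*Case $r\le2$ and $\tau\le\frac14$.* In the three-term formula, the middle term increases with $r\in[0,2]$ and the other two decrease. Hence
$$\Psi\le\tau+\tfrac\tau2e^{4-8\tau}+\tfrac\tau2e^{2-2\tau}.$$
The outer terms increase with $\tau$. The middle term has its maximum at $\tau=\frac18$ and decreases afterwards. For $\tau\le\frac15$ this gives $\Psi\le\frac15+\frac{e^3}{16}+\frac{e^{1.6}}{10}<1.96$. For $\frac15\le\tau\le\frac14$ it gives $\Psi\le\frac14+\frac{e^{2.4}}{10}+\frac{e^{1.5}}8<1.92$.

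*Case $r\ge2$.* Here $\Psi\le\tau e^{-2\tau}+\frac\tau2e^{4-8\tau}+\frac12\le\frac1{2e}+\frac{e^3}{16}+\frac12<1.94$. ∎

**Proof of Theorem 3.** Existence for $\sum p_i|v_i|^2>2$ follows from Theorem 2(b) and (c).

For $\rho\in\mathcal P$ put $f_i=\rho_i/\beta_i$ and $f=\sum p_if_i$. Using $2[f_i,f_j]=[f_i,f_i]+[f_j,f_j]+D(f_i,f_j)$ and $\sum_j\Pi_{ij}=1$, we find
$$\frac{\mathcal E(\rho)}B=E_0+\sum_ip_i\delta(f_i)+\sum_{i,j}p_i\Pi_{ij}D(f_i,f_j), \tag{5.2}$$
where $E_0=\sum p_i\ln\beta_i-1-\ln\pi$. Taking all $f_i$ equal to a normalized truncation of $g_{0,1}$ shows that $\mathcal E_*=BE_0$.

Because $D$ is a squared Hilbert distance, the Poincaré inequality for $\Pi$ gives
$$\sum_{i,j} p_i\Pi_{ij}D(f_i,f_j)\ge(1-\lambda_2)\sum_{i,j} p_ip_jD(f_i,f_j).$$
Expanding $D$ once more, we obtain
$$\frac{\mathcal E(\rho)-\mathcal E_*}{B\gamma}\ge\sum_ip_i\delta(f_i)+\sum_{i,j}p_ip_jD(f_i,f_j)=\delta(f)+\sum_ip_iH(f_i|f). \tag{5.3}$$

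Now suppose that $\max|v_i|^2\le2\gamma$ and that $\rho$ is a minimizer. By Lemmas 6 and 7, it is smooth, positive and bounded by a Gaussian. Set $\tilde f_i(x)=\gamma f_i(\sqrt\gamma\,x)$, $\tilde f=\sum p_i\tilde f_i$ and $\tilde v_i=v_i/\sqrt\gamma$, so that $|\tilde v_i|\le\sqrt2$. The right side of (5.3) is invariant under dilations, and $\sum p_i\tilde v_i=0$. So for every $c\in\mathbb R^2$,
$$\frac{\mathcal G_v(\rho)-\mathcal E_*}{B\gamma}\ge\delta(\tilde f)+\int\sum_ip_i\tilde f_i\Big(\ln\frac{\tilde f_i}{\tilde f}+\frac{|x|^2}2-\tilde v_i\cdot(x-c)\Big)\ge\delta(\tilde f)-\int\tilde f\ln K_c .$$
Here $K_c$ is built from $\tilde v$, and the last step is Jensen's inequality in $i$ at each point $x$.

Choose $g=g_{b,s}$ by Lemma 11 applied to $\tilde f$, and then $c$ by Lemma 12. By the Gibbs variational principle,
$$\delta(\tilde f)-\int\tilde f\ln K_c\ge\frac12\Big(H(\tilde f|g)-\int\tilde f\ln K_c^2\Big)\ge-\frac12\ln\int K_c^2\,g>0 .$$
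Thus $\mathcal G_v(\rho)>\mathcal E_*$, which contradicts (4.1). ∎

## 6. Two populations

**Proof of Corollary 4.** On $V$ we have $v_1=p_2(v_1-v_2)$ and $v_2=-p_1(v_1-v_2)$. By Theorem 2(a), $\mathcal K$ is a disc $\{|v_1-v_2|\le\kappa\}$ with $\kappa>0$. Moreover $Q^+=Q^-$, and this number has the sign of $\kappa_*-|v_1-v_2|$. The general assertions now follow from Theorem 2(b)–(d).

If $\beta_1=\beta_2$ and $a_{11}=a_{22}$, the system is balanced. We have $1-\lambda_2=2\chi$, where $\chi=a_{12}/(a_{11}+a_{12})$, and $|v_1|=|v_2|=|v_1-v_2|/2$. Theorem 3 gives (i).

For (ii), let $f$ be a bounded radial probability density with $\int|x|^2f=1$, and let $\mathbf e$ be a unit vector. Take $f_1=f(\cdot-\mathbf e)$, $f_2=f(\cdot+\mathbf e)$ and $v=\frac\kappa2(\mathbf e,-\mathbf e)\in\mathcal K$. Then $L_v=B\kappa/2$ and $M=2B$. The definition of $\mathcal K$ and (5.2) give
$$\kappa^2\le16\big(\delta(f)+\chi D(f_1,f_2)\big).$$
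Hence $\limsup_{\chi\to0}\kappa^2\le16\,\delta(f)$. Rescaled truncations of $g_{0,1}$ make $\delta(f)$ arbitrarily small. ∎
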